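# Parallel Reachability on Non-sparse Digraphs: A Short Proof from One Sampling Lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ashvinkumar, Bernstein, Probst Gutenberg and Saranurak showed that single-source reachability on digraphs with $n$ vertices and $m$ edges can be solved in $\tilde O(m)$ work and $(n^{\omega+o(1)}/m)^{1/(2\omega-2)}$ span. We give a short proof whose only non-elementary ingredient is fast matrix multiplication. One sampling lemma bounds the work and yields a two-step linear recurrence that bounds the number of hops. The lemma applies directly to depth-limited searches in graphs with cycles, so no separate parallelization is needed. It also gives their bound for shortest paths.

## 1 Introduction

Given a digraph and a source $s$, the reachability problem asks which vertices $s$ can reach, and the shortest paths problem (SSSP) asks how far away they are. Both take near-linear sequential time. A parallel algorithm is measured by its *work*, the total number of operations, and its *span*, the longest chain of dependent operations. The goal is small span with $\tilde O(m)$ work, where $\tilde O$ hides factors polylogarithmic in $n$.

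### 1.1 Prior Work and Background

**Parallel Reachability.** The standard approach adds *shortcuts* that preserve reachability and reduce the diameter, and then runs breadth-first search (BFS). With near-linear work, Fineman [Fin18] obtained span $\tilde O(n^{2/3})$, and Jambulapati, Liu and Sidford [JLS19] obtained $n^{1/2+o(1)}$. Ashvinkumar, Bernstein, Probst Gutenberg and Saranurak [ABGS26] went below $\sqrt n$ on non-sparse digraphs by adding the transitive closures of small balls to the construction of [JLS19]. Kogan and Parter [KP26] independently found a tradeoff in terms of the size of the transitive closure, which gives a larger span on dense digraphs.

**Parallel Shortest Paths.** Cao, Fineman and Russell [CFR20] extended [JLS19] to approximate distances, and Rozhoň et al. [RHM+23] reduced exact distances to approximate ones. On this basis [ABGS26] obtained span $(n^{3+o(1)}/m)^{1/4}$. Hoppenworth, Li, Mahabadi and Tarnawski [HLMT26] have since matched the reachability bound for SSSP by modifying the hopset of [CFR20]. Their result gives a second route to Theorem 1 below, through weighted graphs.

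### 1.2 Our Results

We reprove the main theorem of [ABGS26]. Here $\omega$ is the matrix multiplication exponent.

**Theorem 1 (Parallel Reachability).** *Given a digraph and a source $s$, a randomized algorithm finds, with high probability, the vertices reachable from $s$ and the vertices that reach $s$, in $\tilde O(m)$ work and $(n^{\omega+o(1)}/m)^{1/(2\omega-2)}$ span.*

Theorem 1 follows from the tradeoff below. Taking $x=\varrho^2$ also recovers the sequential tradeoff of [ABGS26].

**Theorem 2 (Parallel Shortcut Set).** *For every $x\in[1,n]$ there is $\beta=2^{O(\log n/\log\log n)}\sqrt{n/x}$ such that a $\beta$-shortcut set of size $\tilde O(nx)$ can be computed, with high probability, in $\tilde O(m+nx^{\omega-1})$ work and $\tilde O(\beta)$ span.*

The method extends to their SSSP theorem.

**Theorem 3 (Parallel SSSP).** *Given a digraph with polynomially bounded non-negative integer weights and a source $s$, a randomized algorithm finds, with high probability, all distances from $s$ and a shortest path tree, in $\tilde O(m)$ work and $(n^{3+o(1)}/m)^{1/4}$ span.*

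For Theorem 3 we use the reduction of [RHM+23], as [ABGS26] does. We need hopsets only for $\varepsilon\ge1/\mathrm{polylog}(n)$, and we do not reproduce the explicit dependence on $\varepsilon$ in their hopset theorems.

**Relation to Earlier Proofs.** Much of the algorithm is inherited.

- Random pivots, the partition by balls, decreasing random radii and repeated halving come from [Fin18, JLS19]. So does the observation that, of two ancestors of a path, one eliminates the other.
- Closing small balls is due to [ABGS26]. The prefix–suffix argument of Lemma 4.7 appears in [ABGS26, KP26].
- Section 6 takes from [CFR20] its shrinking distance scales and its use of a pivot at an earlier level. Section 7 uses the rounding of [KS97].

The contribution here is the analysis. Lemma 4.1 is a leave-one-out count, a device familiar from geometric sampling [GW01]. To our knowledge, this count and the recurrence it gives in Lemma 4.6 have not been used for shortcut sets before.

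### 1.3 Organization

Section 2 fixes notation and Section 3 outlines the argument. Sections 4 and 5 contain the entire proof of Theorems 1 and 2. Sections 6 and 7 are needed only for Theorem 3. Section 8 lists open problems.

## 2 Preliminaries

**Graphs and Paths.** We assume that $n$ is large and $n\le m\le n^2$. Logarithms are base 2 unless indicated. The *hops* of a path are its edges, and a single vertex is a path. Edges have length 1 until Section 6. A *shortcut* is a pair $uv$ such that $u$ reaches $v$. A set of shortcuts is a *$\beta$-shortcut set* if, once it is added, every reachable pair is joined by at most $\beta$ hops.

**Balls and Relevant Vertices.** For a digraph $F$ and a radius $r$, the *out-ball* and *in-ball* of $z$ are
$$B^+(z)=\{v:\mathrm{dist}_F(z,v)\le r\},\qquad B^-(z)=\{v:\mathrm{dist}_F(v,z)\le r\}.$$
Note that $v\in B^+(z)$ if and only if $z\in B^-(v)$. For a vertex sequence $Q$, let $R(F,Q,r)$ be the set of vertices of $F$ that have a ball meeting $Q$. We call these vertices *relevant* to $Q$.

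**Parallel Searches.** With positive integer lengths, any collection of searches to radius $r$ can run in lockstep, one distance value at a time, in $\tilde O(r)$ span. Finding a ball $B$ takes $\tilde O(\sum_{v\in B}(1+\deg v))$ work.

**Fast Matrix Multiplication.** As in [ABGS26], two $y\times y$ Boolean matrices can be multiplied in $\tilde O(y^\omega)$ work and polylogarithmic span, where $2\le\omega\le3$ (see [JáJ92]). Repeated squaring gives the transitive closure of a $y$-vertex digraph within the same bounds. If $\omega$ is read as an infimum, so that the work is $y^{\omega+o(1)}$, then dividing $x$ by $n^{o(1)}$ in Section 5 gives Theorem 1 unchanged.

**Probability.** A *$p$-sample* contains each vertex independently with probability $p$. The only tail bound we use is Markov's inequality.

## 3 High-Level Overview

### 3.1 Summary of Prior Work

The construction of [JLS19] proceeds in levels, with a sampling rate $p_i$ that grows by a factor $k\approx\log n$ per level. Sampled pivots add shortcuts to and from the vertices in their balls, and the graph is then cut along those balls. A fixed path is thereby split into a tree of *pieces*, and the task is to bound the size of this tree.

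The proof in [ABGS26] imports from [JLS19] a bound on ball sizes and a bound on relevant vertices conditioned on the number of pivots. It combines them with a square-root potential, a bound on the number of children, and a branching-process estimate for small pieces. To obtain low span, it then invokes a parallel algorithm for strongly connected components [Sch08] and a reduction to shallow graphs [HJS25], which rests on directed low-diameter decompositions.

### 3.2 Summary of Our Proof

We replace these steps with one fact: after cutting by a $p$-sample, a piece that continues to the next level keeps at most $2/p$ relevant vertices in expectation, *summed over all its children*.

Only relevant pivots can cut those children, and the next level samples at rate $kp$. So the children receive at most $2k$ cuts in total, in expectation. The expected numbers of pieces therefore satisfy
$$N_{i+1}\le N_i+2kN_{i-1}.$$
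The tree grows by $O(k)$ every *two* levels, while the sampling rate grows by $k$ every level. This is where the square root comes from.

Applied to a one-vertex path, the same fact bounds the work. It also shows that all balls have size $\tilde O(x)$ once the rate passes $1/x$. At that point there are $n^{o(1)}\sqrt{n/x}$ pieces, and transitive closures finish each of them.

The fact holds for balls of any radius. We may therefore limit all searches to depth $\tilde O(\beta)$ from the start, and aim only to shorten paths from $2\beta$ hops to $\beta$ hops.

## 4 Shortcut Set Construction

Throughout, let
$$k=\lceil\log n\rceil+3,\qquad L=\lceil\log_k n\rceil,\qquad p_i=k^{i-L}\quad(0\le i\le L).$$
Thus $p_0\le1/n$ and $p_L=1$. Round $x$ down to a power of $k$, and define $t\in\{0,\dots,L\}$ by $p_t=1/x$. Then $k^t\le kn/x$.

### 4.1 Few Relevant Vertices Survive a Sample

Fix a digraph $F$ with positive edge lengths and a radius $r\ge0$. All balls in this subsection are taken in $F$ with radius $r$. For a set $S$ of *pivots*, obtain $F_S$ from $F$ by deleting

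- every vertex that lies in both balls of some pivot, and
- every edge with exactly one endpoint in some ball of some pivot.

The second rule gives the following property.

> $(*)$ Each weakly connected component of $F_S$ lies entirely inside or entirely outside each ball of each pivot in $S$.

An edge is *bad* for a vertex $z$ if it leaves $B^+(z)$ or enters $B^-(z)$. If a path $Q$ in $F$ has no edge that is bad for $z$, then $B^+(z)$ meets $Q$ in a suffix and $B^-(z)$ meets $Q$ in a prefix, either of which may be empty.

Call $z$ a *bridge* of $Q$ if both its balls meet $Q$. Call $z$ *plain* for $Q$ if it is not a bridge and no edge of $Q$ is bad for it. Define
$$U(Q,S)=\begin{cases}R(F_S,Q,r)&\text{if every pivot in }S\text{ is plain for }Q,\\ \emptyset&\text{otherwise.}\end{cases}$$
Adding pivots can only shrink $U(Q,S)$.

**Lemma 4.1 (Sampling Lemma).** *If $S$ is a $p$-sample, then*
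$$\mathbb E\,|U(Q,S)|\le 2/p\qquad\text{and}\qquad\Pr\big[\,|U(Q,S)|>4k/p\,\big]\le2^{-k}.$$

*Proof.* Let $A(S)$ consist of the vertices of $U(Q,S)$ that have a path of length at most $r$ *to* $Q$ in $F_S$. This set also shrinks as $S$ grows. We claim that, for every $S$,

> at most one $a\in S$ satisfies $a\in A(S\setminus\{a\})$.

Suppose that distinct $a,b\in S$ both do. Since $a\in S\setminus\{b\}$ and $b\in S\setminus\{a\}$, both are plain. Let $q_a\in Q$ be a vertex that $a$ reaches within distance $r$ in $F_{S\setminus\{a\}}$, and define $q_b$ likewise. We may assume that $q_a$ does not come after $q_b$ on $Q$. Then:

1. $B^+(a)$ contains $q_a$ and meets $Q$ in a suffix, so $q_b\in B^+(a)$.
2. The vertices $b$ and $q_b$ are connected in $F_{S\setminus\{b\}}$, where $a$ is a pivot. By $(*)$ we get $b\in B^+(a)$, that is, $a\in B^-(b)$.
3. The vertices $a$ and $q_a$ are connected in $F_{S\setminus\{a\}}$, where $b$ is a pivot. By $(*)$ we get $q_a\in B^-(b)$.

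Since also $q_b\in B^+(b)$, the vertex $b$ is a bridge. This contradiction proves the claim.

The event $a\in S$ is independent of $S\setminus\{a\}$, so the claim gives
$$1\ \ge\ \sum_a p\cdot\Pr[a\in A(S\setminus\{a\})]\ \ge\ p\cdot\mathbb E\,|A(S)|.$$
Reversing all edges gives the same bound for the vertices reached *from* $Q$. This proves the first inequality.

For the second, couple $S$ so that it contains $k$ independent $(p/k)$-samples. By the first inequality and Markov's, each of them leaves more than $4k/p$ vertices in $U$ with probability at most $1/2$. The set $S$ does so only if all $k$ of them do. ∎

**Observation 4.2.** *Suppose every pivot in $S$ is plain for $Q$. Then no vertex of $Q$ is deleted, and $Q$ splits into at most $1+|S\cap R(F,Q,r)|$ maximal subpaths $Q'$ of $F_S$. Their sets $R(F_S,Q',r)$ are disjoint subsets of $U(Q,S)$.*

*Proof.* Only a bridge can delete a vertex of $Q$. A plain pivot has at most one ball that meets $Q$, and that ball meets $Q$ in a prefix or a suffix. So the pivot cuts at most one edge of $Q$, and it does so only if it is relevant. The ball that cuts an edge separates all earlier vertices of $Q$ from all later ones. By $(*)$, different subpaths $Q'$ lie in different components of $F_S$. ∎

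### 4.2 The Construction and Its Cost

Set
$$\beta=\big\lceil80L(2\sqrt k)^{t+1}\big\rceil,\qquad D=64k(L+1)\beta.$$
Since $t\le L=O(\log n/\log\log n)$ and $k^t\le kn/x$, we have $\beta\le2^{O(\log n/\log\log n)}\sqrt{n/x}$.

> **ROUND**
>
> **Input:** A digraph $G=(V,E)$. **Output:** A set of shortcuts.
>
> Let $G_0=G$. For each level $i=0,1,\dots,L$:
>
> 1. Draw a $p_i$-sample $S_i$ of the vertices of $G_i$. Independently draw a uniform integer $r_i$ with $(L-i)D<r_i\le(L-i+1)D$.
> 2. For each $z\in S_i$, compute its two balls of radius $r_i$ in $G_i$. Output $vz$ for all $v\in B^-(z)$ and $zv$ for all $v\in B^+(z)$.
> 3. *Close* each of these balls $B$ with $|B|\le4kx$, that is, output the transitive closure of $G_i[B]$.
> 4. Let $G_{i+1}=(G_i)_{S_i}$, using radius $r_i$.

The radii decrease. The graph $G_{L+1}$ is empty, because $p_L=1$ and every pivot deletes itself. An edge is *bad at level $i$* if it belongs to $G_i$ and is bad for some pivot in $S_i$.

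Write $R_0(Q)=V$ and $R_i(Q)=R(G_i,Q,r_{i-1})$ for $i\ge1$. The set $R_i(Q)$ is determined before level $i$ begins. Whatever the value of $r_i$, it contains every vertex whose level-$i$ ball meets $Q$.

**Lemma 4.3.**

*(a) For every vertex $v$ and level $i$, we have $\mathbb E\,|S_i\cap R_i(v)|\le2k$.*

*(b) With probability at least $7/8$, every ball computed at a level $i>t$ is closed.*

*(c) A fixed edge is bad at level $i$ with probability at most $4k/D$.*

*Proof.* A pivot that is not plain for the one-vertex path $v$ deletes $v$. Hence $R_{i+1}(v)=U(v,S_i)$ if $v\in G_i$, and $R_{i+1}(v)$ is empty otherwise. So Lemma 4.1 applies to $R_{i+1}(v)$.

(a) The expectation is at most $p_i\cdot2/p_{i-1}=2k$ for $i\ge1$, and at most $p_0n\le1$ for $i=0$.

(b) The probability that some $v$ has $|R_{t+1}(v)|>4k/p_t=4kx$ is at most $n2^{-k}\le1/8$. A ball of $z$ at any level $i>t$ is contained in $R_{t+1}(z)$.

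(c) Condition on the earlier levels and on $S_i$, and take distances in $G_i$. An edge $uv$ of $G_i$ leaves $B^+(z)$ exactly when
$$\mathrm{dist}(z,u)\le r_i<\mathrm{dist}(z,v).$$
This requires $z\in R_i(u)$. Since $\mathrm{dist}(z,v)\le\mathrm{dist}(z,u)+1$, it holds for at most one of the $D$ values of $r_i$. By (a), the edge leaves some out-ball with probability at most $2k/D$. In-balls are symmetric. ∎

**Lemma 4.4.** *A round has span $\tilde O(\beta)$, expected work $\tilde O(m+nx^{\omega-1})$, and expected output size $\tilde O(nx)$.*

*Proof.* There are $L+1$ levels, and every radius is $\tilde O(\beta)$. This gives the span.

Charge the cost of each ball $B$ to its vertices. A vertex $v\in B$ pays $\tilde O(1+\deg v)$ for the search and the deletions. If $B$ is closed, $v$ also pays $\tilde O(|B|^{\omega-1})=\tilde O(x^{\omega-1})$ for the closure. It accounts for $\tilde O(x)$ output edges. By Lemma 4.3(a), $v$ lies in at most $4k$ balls per level in expectation. ∎

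To make these bounds hold in the worst case, we *abort* a round, with empty output, when its work or size is about to exceed 16 times the bound on its expectation. The cost of each parallel step can be computed in advance by a prefix sum. An abort has probability at most $1/8$. Below we analyze the round without this rule and count an abort as one more failure event.

### 4.3 Bounding the Number of Hops

**Lemma 4.5 (Halving).** *Let $P$ be a path in $G$ with at most $2\beta$ hops. With probability at least $1/2$, after the output of a round is added, the endpoints of $P$ are joined by at most $\beta$ hops.*

Define a tree of *pieces* on levels $0,\dots,t+1$, with root $P$ at level 0. Let $Q$ be a piece at level $i\le t$. If every pivot in $S_i$ is plain for $Q$, then its children are its maximal subpaths in $G_{i+1}$. Otherwise $Q$ is a leaf. All pieces at level $t+1$ are leaves.

A level-$i$ piece is a path in $G_i$. By Observation 4.2, the leaves partition the vertices of $P$ into consecutive subpaths.

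#### 4.3.1 There Are Few Pieces

**Lemma 4.6.** *The expected number $N_i$ of level-$i$ pieces is at most $(2\sqrt k)^i$.*

*Proof.* Let $M_i=\mathbb E\sum_Q|R_i(Q)|$, where the sum is over level-$i$ pieces. Condition on the earlier levels and on $r_i$. This fixes the level-$i$ pieces, and $S_i$ is still a $p_i$-sample.

By Observation 4.2, a piece $Q$ has at most $1+|S_i\cap R_i(Q)|$ children, and their sets $R_{i+1}$ have total size at most $|U(Q,S_i)|$. Taking expectations and using Lemma 4.1,
$$N_{i+1}\le N_i+p_iM_i,\qquad M_{i+1}\le2N_i/p_i.$$
Hence $N_0=1$, $N_1\le1+p_0n\le2$, and for $i\ge1$,
$$N_{i+1}\le N_i+2kN_{i-1}.$$
The bound follows by induction, because $2\sqrt k+2k\le(2\sqrt k)^2$. ∎

#### 4.3.2 Closed Balls Finish Each Remaining Piece

**Lemma 4.7.** *Suppose all balls at levels greater than $t$ are closed. Let $Q$ be a path in $G_{t+1}$ with no edge that is bad at a level greater than $t$. Then the endpoints of $Q$ are joined by at most $4L$ hops.*

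*Proof.* Start at level $i=t+1$. Let $X$ be the longest prefix of $Q$ contained in a level-$i$ in-ball. Let $Y$ be the longest suffix contained in a level-$i$ out-ball. Since no edge is bad, every vertex of $Q$ that lies in a level-$i$ ball belongs to $X\cup Y$.

The balls are closed, so $X$ and $Y\setminus X$ are each crossed by at most one shortcut. The part of $Q$ between them meets no ball, so it is empty or a path in $G_{i+1}$. Repeat the argument on that part.

Each level uses at most two shortcuts and two connecting edges of $Q$. There are $L-t$ such levels, and $G_{L+1}$ is empty. ∎

#### 4.3.3 Putting the Bounds Together

*Proof of Lemma 4.5.* Each of the following four events has probability at most $1/8$.

1. The round aborts.
2. Some ball at a level greater than $t$ is not closed (Lemma 4.3(b)).
3. Some edge of $P$ is bad at some level. By Lemma 4.3(c), the probability is at most $2\beta(L+1)\cdot4k/D=1/8$.
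4. There are more than $16(2\sqrt k)^{t+1}$ pieces. By Lemma 4.6, their expected number is at most $2(2\sqrt k)^{t+1}$.

Suppose that none of them occurs. A leaf $Q$ at level $i\le t$ has a pivot $z$ that is not plain. There are no bad edges, so $z$ is a bridge, its in-ball contains the first vertex of $Q$, and its out-ball contains the last. Thus $Q$ is crossed in at most two hops through $z$. A leaf at level $t+1$ is crossed in at most $4L$ hops by Lemma 4.7.

Counting the edges between consecutive leaves, we use at most $5L$ hops per leaf. The total is at most $80L(2\sqrt k)^{t+1}\le\beta$. ∎

## 5 Parallel Reachability

*Proof of Theorem 2.* Run $\lceil\log n\rceil$ phases. Each phase runs $\Theta(\log n)$ independent rounds on the current graph and then adds all their shortcuts to it.

By Lemma 4.5 and a union bound over pairs, with high probability every phase brings every pair at distance at most $2\beta$ to distance at most $\beta$. Cutting a longer path into segments, a phase then brings distance at most $2a\beta$ down to at most $a\beta$, for every integer $a\ge1$. Initially all finite distances are below $n$, so at the end they are at most $\beta$.

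There are $O(\log^2n)$ rounds, and each adds $\tilde O(nx)$ edges. The current graph therefore always has $m+\tilde O(nx)$ edges. Since $x\le x^{\omega-1}$, Lemma 4.4 and the abort rule give the stated work and span. ∎

*Proof of Theorem 1.* Apply Theorem 2 with $x=(m/n)^{1/(\omega-1)}$, which lies in $[1,n]$. Then
$$nx\le nx^{\omega-1}=m\qquad\text{and}\qquad\sqrt{n/x}=(n^\omega/m)^{1/(2\omega-2)}.$$
Run a forward and a backward BFS from $s$ to depth $\beta$ in the augmented graph. ∎

## 6 Hopset Construction

Edges now have positive integer lengths $w$. A detour through a bridge can add twice the radius to the length of a path. Following [CFR20], we shrink the radii geometrically and use each bridge to skip a much longer subpath from an earlier level.

### 6.1 The Weighted Round

Keep $k,L,p_i,t$ as before. Let $\delta\le1/4$ satisfy $1/\delta\le\mathrm{polylog}(n)$. Put $g=\lceil3\sqrt k\rceil$ and $\Lambda=128k(L+1)$. Since $g\ge\sqrt{\log n}$, there is a constant integer $c\ge2$ with
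$$16(L+1)^2\Lambda\,g^{2-c}\le\delta.\tag{1}$$
Redefine $\beta$, and define scales $\ell_i$ for $-c\le i\le L$, by
$$\beta=160L\,g^{t+c+3},\qquad\ell_i=\lceil160Lg^2/\delta\rceil\,g^{\max(t+1-i,\,0)},\qquad\Delta=\ell_{-c}.$$
Then $\beta\le n^{o(1)}\sqrt{n/x}$ and $\beta/\delta\le\Delta=\tilde O(\beta)$.

A *weighted round* differs from ROUND in three ways.

- Levels run from $-c$ to $L$, and level $i$ uses $D_i=\Lambda\ell_i$ in place of $D$. The radii still decrease. Negative levels have no pivots, so $G_{-c}=\dots=G_0=G$. We put $R_i=V$ for $i\le0$.
- A level-$i$ pivot takes its shortcuts in Step 2 from two extra searches in $G_{i-c}$, with radius $r_{i-c}$. Each shortcut gets the distance found as its length. Steps 3 and 4 still use the level-$i$ balls.
- Closing $B$ outputs all finite distances in $G_i[B]$. Min-plus squaring computes them in $\tilde O(|B|^3)$ work and polylogarithmic span.

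No shortcut is shorter than the true distance between its endpoints. Lemma 4.3 holds with the same proof, except that the bound in (c) becomes $4k\,w(e)/D_i$, since up to $w(e)$ radii can make an edge $e$ bad for a given ball. Lemma 4.7 also holds, and the path it builds is no longer than $Q$.

An extra search from a level-$i$ pivot visits $v$ only if that pivot lies in $R_{i-c}(v)$. By Lemma 4.1 (or $p_in\le k^c$, when $i\le c$), at most $2k^{c+1}$ pivots do so in expectation. As in Lemma 4.4, and with the same abort rule, a weighted round has work $\tilde O(m+nx^2)$, size $\tilde O(nx)$ and span $\tilde O(\beta)$.

### 6.2 Bounding the Hops and the Error

**Lemma 6.1.** *Let $P$ have at most $2\beta$ hops and length less than $\Delta$. With probability at least $3/8$, after a weighted round the endpoints of $P$ are joined by a path with at most $\beta$ hops and length at most $w(P)+\delta\Delta$.*

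*Proof.* **Blocks and pieces.** Group the vertices of $P$ into *level-$i$ blocks* according to $\lfloor d/\ell_i\rfloor$, where $d$ is the distance along $P$ from its start. Each block has length less than $\ell_i$, and the blocks of one level refine those of the previous level. For $i\le t+1$ there are at most $\Delta/\ell_i=g^{i+c}$ blocks. All levels $i\ge t+1$ have the same blocks.

Define pieces as before, with root $P$ at level $-c$, but also split the children of a level-$i$ piece at the boundaries of level-$(i+1)$ blocks. At levels $i\le0$, the pieces are just the blocks.

**Counting pieces.** If a piece contains $j$ such boundaries, it gains at most $j$ children, and each vertex of $U(Q,S_i)$ is relevant to at most $j+1$ of its children. So for $0\le i\le t$, the proof of Lemma 4.6 gives
$$N_{i+1}\le N_i+p_iM_i+g^{i+c+1},\qquad M_{i+1}\le2(N_i+g^{i+c+1})/p_i.$$
Thus $N_1\le2g^c+g^{c+1}$, and for $i\ge1$,
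$$N_{i+1}\le N_i+2k(N_{i-1}+g^{i+c})+g^{i+c+1}.$$
We have $2k\le2g^2/9$ and $\frac1g+\frac29+\frac2{9g}+\frac1{g^2}<1$, so induction gives $N_i\le g^{i+c+2}$. With probability at least $7/8$, there are at most $16g^{t+c+3}=\beta/(10L)$ pieces in total.

**Bad edges.** Call a level-$i$ block *spoiled* if one of its edges is bad at level $i$. This requires $i\ge0$ and has probability at most $4k\ell_i/D_i=1/(32(L+1))$. So in expectation at most $\beta/16$ edges of $P$ lie in a spoiled block. With probability at least $7/8$, at most $\beta/2$ do.

**Bridges.** Suppose a piece $Q$ at level $i\le t$ has a bridge $z\in S_i$ and its block is not spoiled. Then *mark* its ancestor $\hat Q$ at level $i-c$.

The first vertex of $Q$ reaches $z$ within distance $r_i$, and $z$ reaches the last vertex of $Q$ within distance $r_i$. Moreover $\hat Q$ is a path in $G_{i-c}$ of length less than $\ell_{i-c}$, and
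$$r_{i-c}>(L-i+c)D_{i-c}\ge r_i+\ell_{i-c}.$$
So the extra searches from $z$ find the endpoints of $\hat Q$ and join them by at most two hops, of total length at most $w(\hat Q)+2r_i$.

Since $r_i\le(L+1)\Lambda\ell_i$, the expected sum of these errors over all marked pieces is at most
$$\sum_{i=0}^t2(L+1)\Lambda\ell_iN_{i-c}\ \le\ 2(L+1)^2\Lambda g^{2-c}\Delta\ \le\ \delta\Delta/8,$$
by (1). With probability at least $7/8$, the sum is at most $\delta\Delta$.

**The new path.** With probability at least $3/8$, these three events hold, the round does not abort, and all balls at levels greater than $t$ are closed.

Cross each maximal marked piece through its bridge. Every leaf outside the marked pieces either lies in a spoiled block or is a level-$(t+1)$ piece to which Lemma 4.7 applies. Keep the original edges in the first case, and use that lemma in the second.

The resulting path has at most $\beta/2+5L\cdot\beta/(10L)=\beta$ hops. Only the bridges add length. ∎

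## 7 Parallel SSSP

**Proposition 7.1** ([RHM+23, Theorem 1.7 with Lemma 3.1]). *Exact single-source distances in a digraph with polynomially bounded non-negative integer weights can be computed with $\mathrm{polylog}(n)$ calls to a $(1+O(1/\log n))$-approximate single-source distance oracle, plus $\tilde O(m)$ work and polylogarithmic span. The oracle is called on digraphs with $O(n)$ vertices, $O(m)$ edges, and non-negative weights whose nonzero values have polynomially bounded ratio.*

*Proof of Theorem 3.* Take $x=\sqrt{m/n}$, so that $nx^2=m$ and $\beta\le(n^{3+o(1)}/m)^{1/4}$. Let $\varepsilon=\Theta(1/\log n)$ be sufficiently small, and put $J=\lceil\log n\rceil$ and $\delta=\varepsilon/(24(J+1))$. We implement the oracle in $\tilde O(m)$ work and $\tilde O(\beta)$ span.

**Positive integer weights.** Multiply all weights by $\Delta$, and let $W$ be the largest resulting weight. For each power of two $\tau$ with $1\le\tau\le8nW$, let $G^\tau$ be the current graph with lengths $\lceil w/\tau\rceil$.

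Run $J$ phases. A phase runs $\Theta(\log n)$ weighted rounds on each $G^\tau$ and adds their shortcuts, with lengths multiplied by $\tau$. Distances never decrease. Lengths grow by at most a polynomial factor per phase, so they have polylogarithmically many bits.

Consider a path $P$ between distinct vertices with at most $2\beta$ hops and $w(P)\le2nW$. Since $w(P)\ge\Delta$, some $\tau$ satisfies $\Delta/4<w(P)/\tau\le\Delta/2$. The length of $P$ in $G^\tau$ is less than $w(P)/\tau+2\beta\le\Delta$. By Lemma 6.1, with high probability the phase joins its endpoints by at most $\beta$ hops of total length at most
$$w(P)+\tau(2\beta+\delta\Delta)\le w(P)+3\delta\tau\Delta\le(1+12\delta)\,w(P).$$
Apply this to the lightest such path for each pair of vertices, and argue as in Theorem 2. After $J$ phases, every shortest path has been replaced by one with at most $\beta$ hops that is longer by a factor of at most $(1+12\delta)^J$. Since $(1+12\delta)^{J+1}\le1+\varepsilon$, the paths involved never exceed length $2nW$.

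Finally, search from $s$ to radius $\Delta$ in every $G^\tau$. For each vertex, keep the smallest distance found, after multiplying by $\tau$. This rounding loses at most one more factor $1+12\delta$, so the estimates are $(1+\varepsilon)$-approximate.

**General weights.** Scale so that the nonzero weights are at least 1. Replace $w$ by $\lfloor Kw\rfloor+1$, where $K=\lceil3n/\varepsilon\rceil$, run the algorithm above, and divide its estimates by $K$. A true distance $d$ receives an estimate in $[d,(1+\varepsilon)(d+\varepsilon/3)]$. Setting the estimates below 1 to zero gives a $(1+\varepsilon)^2$-approximation.

**Exact distances and the tree.** Apply Proposition 7.1 to the positive weights $w'=nw+1$. Shortest paths for $w'$ are also shortest for $w$, and $\mathrm{dist}_w=\lfloor\mathrm{dist}_{w'}/n\rfloor$. Each reachable $v\ne s$ chooses an edge $uv$ with $\mathrm{dist}_{w'}(s,v)=\mathrm{dist}_{w'}(s,u)+w'(uv)$. These edges form a shortest path tree. ∎

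## 8 Open Problems

**Removing the Subpolynomial Factor.** The factor $n^{o(1)}$ in Theorem 2 arises only from the constant 2 in Lemma 4.1, which counts ancestors and descendants separately. A recurrence $N_{i+1}\le N_i+kN_{i-1}$ with $k=\log^2n$ would give $\beta=\tilde O(\sqrt{n/x})$. Does some variant of the construction achieve this?

**Sparse Digraphs.** For $m=O(n)$, the span in Theorem 1 remains $n^{1/2+o(1)}$. As asked in [ABGS26], can it be reduced by a polynomial factor with near-linear work?
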